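\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,tikz}

\def\Z{\ensuremath{\mathbb{Z}}}
\def\P{\ensuremath{\mathbb{P}}}
\def\R{\ensuremath{\mathbb{R}}}
\def\OO{\ensuremath{\mathcal{O}}}
\def\<{\ensuremath{\langle}}
\def\>{\ensuremath{\rangle}}

\begin{document}

\title{A smooth toric threefold with trivial nef cone, \\ built from the coordinate octants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Regrouping the octants of $\R^3$ gives the fan of a smooth, complete toric threefold on which every nef line bundle is trivial. This simplifies the proof of Payne's theorem that such threefolds exist.
\end{abstract}

A line bundle on a complete variety is nef if there is no curve on which it has negative degree. Fujino constructed singular complete toric varieties, of every Picard number, on which only the trivial bundle is nef, and conjectured that there are no smooth ones \cite{Fujino}. Payne disproved this with a threefold of Picard number 11, and obtained from it examples of arbitrarily large Picard number \cite{Payne}. The simplest earlier proof that we know is due to Fujino and Payne \cite[Example 1]{FP}. Their threefold has Picard number 5, which they show is the minimum. Both proofs start from a list of cones, which must be checked to form a complete fan. This fan is singular, so it is subdivided, and the resulting 24 or 12 maximal cones must be checked for smoothness. Several linear relations among the rays then rule out nontrivial nef bundles.

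In this note we reprove Payne's theorem, in the following form: \emph{for every $\rho \geq 6$, there is a smooth, complete toric threefold of Picard number $\rho$ whose only nef line bundle is the trivial one.} We allow one ray more than the minimum, and in exchange there is no list of cones to check and no singularity to resolve. The fan is made from that of $\P^1 \times \P^1 \times \P^1$ and the cyclic permutations of the single vector $(2,-1,1)$. It is complete by construction, the entries $\pm 1$ make it smooth, and the entry $2$ makes every nef bundle trivial. The method of following convexity inequalities around a cycle is taken from \cite{Payne} and \cite{FP}, and goes back to the nonprojective threefold of Miyake and Oda \cite[Proposition 9.4]{Oda}. Wedges divided into four cones, like those below, also occur within the fans of \cite[Example 3]{FP}. Our contribution is to fit three such wedges into the octants.

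\vspace{10 pt}

Let $e_1, e_2, e_3$ be the standard basis of $\Z^3 \subset \R^3$, with indices read modulo 3. Keep the positive and negative octants, and merge the other six in pairs, according to the sign patterns
\[
   (\pm,-,+), \qquad (+,\pm,-), \qquad (-,+,\pm).
\]
This produces three wedges $W_i$, and we choose a vector $v_i$ inside each:
\[
   W_i = \{ x : x_{i+1} \leq 0 \leq x_{i+2} \}, \qquad
   v_i = 2e_i - e_{i+1} + e_{i+2}.
\]
The boundary of $W_i$ consists of four coordinate quadrants. Join each of them to $v_i$, to form the cones
\[
   \< v_i, \pm e_i, -e_{i+1} \>, \qquad \< v_i, \pm e_i, e_{i+2} \>.
\]
Let $\Delta$ consist of these cones, the two octants that we kept, and all of their faces. The diagram shows the three wedges side by side, with its left and right edges identified. The top row bounds the positive octant, and the bottom row bounds the negative octant.

\begin{center}
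\begin{tikzpicture}[scale=1.05]
\draw (0,0) rectangle (6,2);
\draw (2,0) -- (2,2) (4,0) -- (4,2);
\foreach \x/\k in {0/1, 2/2, 4/3} {
  \draw (\x,0) -- (\x+2,2) (\x,2) -- (\x+2,0);
  \draw[ultra thick] (\x,0) -- (\x+1,1);
  \node at (\x+1,1.35) {$v_{\k}$};
}
\foreach \x/\a/\b in {0/3/1, 2/1/2, 4/2/3, 6/3/1} {
  \node[above] at (\x,2) {$e_{\a}$};
  \node[below] at (\x,0) {$-e_{\b}$};
}
\end{tikzpicture}
\end{center}

Each $x \in W_i$ can be written in exactly one way as $t v_i + y$ with $t \geq 0$ and $y \in \partial W_i$, namely with $t = \min(-x_{i+1}, x_{i+2})$. Hence the four cones triangulate $W_i$ and leave its boundary quadrants intact. The five regions therefore still meet along cones of the octant fan, and $\Delta$ is a complete fan. Up to signs, the generators of each new cone arise from the standard basis by putting $v_i$ in place of a vector that has coefficient $\pm 1$ in $v_i$, so they again form a basis of $\Z^3$. Thus the toric threefold $X = X(\Delta)$ is complete and smooth.

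\vspace{10 pt}

We use the standard description of nef bundles on a complete toric variety \cite[Section 4.2, Theorems 6.1.7 and 6.3.12]{CLS}, with the sign of the support function reversed. A line bundle corresponds to a function $\psi : \R^3 \rightarrow \R$ that is integral and linear on each cone of the fan, taken modulo integral linear functions. The bundle is nef exactly when
\[
   \psi(x+y) \leq \psi(x) + \psi(y) \quad \mbox{for all } x, y.
\]

Take a nef bundle on $X$, and subtract a linear function so that $\psi$ vanishes on the positive octant. Then $\psi \geq 0$ everywhere: given $x$, choose $p$ so that $p$ and $x+p$ both lie in that octant, and observe that $0 = \psi(x+p) \leq \psi(x)$. Now $\psi$ is linear on the cone $\< v_i, -e_i \>$, drawn in bold above, so
\[
   2\psi(-e_i) \ \leq \ \psi(v_i) + 2\psi(-e_i)
   \ = \ \psi(e_{i+2} - e_{i+1}) \ \leq \ \psi(-e_{i+1}).
\]
Going once around the cycle gives $8\psi(-e_i) \leq \psi(-e_i)$, so $\psi(-e_i) = 0$ for each $i$. Every vector is a nonnegative combination of the $\pm e_i$, and hence $\psi \leq 0$ everywhere. Therefore $\psi = 0$, and the bundle is trivial.

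\vspace{10 pt}

The fan $\Delta$ has nine rays, so $X$ has Picard number 6. The only cones used in the last argument were the positive octant and the three walls $\< v_i, -e_i \>$. All four survive when we blow up a torus fixed point other than the one given by the positive octant. Each such blowup preserves smoothness and completeness and raises the Picard number by one. Repeating it gives every $\rho \geq 6$, which completes the proof.

\end{document}
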